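\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\hu}{\hat u}
\newcommand{\hw}{\hat w}
\newcommand{\bu}{\bar u}
\newcommand{\cL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Cylindrical singularities with a single barrier]{Ricci flow from asymptotically cylindrical singularities with a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carson's theorem that Ricci flow can be started from a model pinch, a doubly warped product whose spherical factor degenerates like a thinning cylinder. Our unknown is the scale of the Bryant soliton that matches the slope of the metric at each point. One explicit barrier then controls a whole neighborhood of the singularity, with no matching of regions. The resulting estimate implies the known descriptions of the tip and productish regions. One H\"older estimate in the original statement is false as printed. We give a counterexample and prove two corrected forms.
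\end{abstract}
\maketitle

\section{Introduction}

Shi's theorem \cite{Shi} starts the Ricci flow $\partial_tg=-2\Rc$ from every complete metric of bounded curvature. The metrics left by finite-time singularities have unbounded curvature, so continuing a flow without surgery calls for other existence results. Angenent, Caputo, and Knopf \cite{ACK} supplied one for the rotationally symmetric neckpinch. Carson \cite[Theorem 1.2]{C} treated a large class of doubly warped products and described their forward evolution precisely.

Both proofs use matched asymptotics: barriers are built separately in several regions and then fitted together. Here we reprove Carson's theorem with a single barrier, using none of the lemmas of \cite{C}. We do not treat the second theorem of \cite{C}, on asymmetric perturbations, which takes the symmetric flow as its starting point.

\subsection{Model pinches}
Let $q\ge2$ and $\mu=2(q-1)$. Let $(F,g_F)$ be an Einstein manifold of dimension $p$ with $2\Rc=\mu_Fg_F$. If $p=0$, everything concerning $F$ is to be ignored. Where $u_s>0$, a doubly warped product $ds^2+ug_{S^q}+wg_F$ can be written as
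\begin{equation}\label{form}
g=\frac{du^2}{uv}+u\,g_{S^q}+w\,g_F,\qquad v=\frac{|\nabla u|^2}{u}.
\end{equation}
Fix $\eta\in(0,\frac12)$. We write $|\phi|_{j,\eta;r}(u)$ for the $C^{j,\eta}$ norm of $y\mapsto\phi(u+ry)$ on $[-1,1]$.

\begin{definition}[\cite{C}]
A metric $g_{mp}$ of the form \eqref{form} on $M=(0,\infty)\times S^q\times F$, with smooth positive profiles $v=V_0(u)$ and $w=W_0(u)$, is a \emph{model pinch} if:
\begin{enumerate}[label=(MP\arabic*)]
\item $V_0(u)\to0$ as $u\to0$;
\item if $\mu_F>0$, then $W_0(u)\ge(1+c)\mu_Fu/\mu$ for some $c>0$;
\item $|V_0|_{2,\eta;u/2}\le CV_0$ and $|W_0|_{2,\eta;u/2}\le CW_0$;
\item for each $u_1>0$, the curvature and $V_0$ are bounded on $\{u>u_1\}$.
\end{enumerate}
\end{definition}

For $j\ge2$, let (MP3)$_j$ be condition (MP3) for small $u$, with $C^{j,\eta}$ in place of $C^{2,\eta}$. Thus (MP3)$_2$ always holds, and profiles made of powers of $u$ and $|\log u|$ satisfy (MP3)$_j$ for all $j$.

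\subsection{Shape of the forward evolution}
Let $v=B(u)$ be the profile of the Bryant soliton on $\R^{1+q}$, scaled so that $zB(z)\to\mu$ as $z\to\infty$. It decreases from $4$ to $0$, so for small $x$ we can define $A(x)$ by
\[
B\big(x/A(x)\big)=V_0(x).
\]
Along a flow we put
\begin{gather*}
\hu=u+\mu t,\qquad \hw=w+\mu_Ft,\qquad \nu=V_0(\mu t),\qquad\omega=W_0(\mu t),\\
\alpha=t\nu,\qquad\sigma=u/\alpha,\qquad\bar w=\hw/\omega .
\end{gather*}
We recall the conditions of \cite[Definitions 2.1 and 3.1]{C}.

The \emph{productish region} is $\{\hu<u_*,\ \sigma>\sigma_*\}$. There one sets
\[
V=\frac{\hu}{u}V_0(\hu),\qquad W=W_0(\hu)-\mu_Ft,\qquad
N_j(r)=\frac{|v-V|_{j,\eta;r}}{V}+\frac{|w-W|_{j,\eta;r}}{W},
\]
and the conditions are
\begin{enumerate}[label=(P\arabic*)]
\item $|v/V-1|<DV$ and $|\hw/W_0(\hu)-1|<DV$;
\item $N_2(u/2)<C_{reg}DV$.
\end{enumerate}

The \emph{tip region} is $\{\sigma<\zeta_*\nu^{-1/2}\}$. Let $\beta=\alpha'$ and $\beta_w=\alpha\omega'/\omega$; both are $O(\nu)$ by (MP3). Let $\chi(\sigma)=\sigma/(1+\sigma)^2$ and $\kappa_\pm=1\mp\delta^{-1}\epsilon_v\nu^{1/2}$. With the functions $V_{Pert}$, $W_{Pert}$ recalled in Appendix \ref{app}, set
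\begin{align*}
V_{tip}&=B(\sigma)+\beta V_{Pert}(\sigma),&
V^\pm&=B(\kappa_\pm\sigma)+(\beta\mp\epsilon_v\nu)\kappa_\pm^{-1}V_{Pert}(\kappa_\pm\sigma),\\
\bar W_{tip}&=1+\beta_wW_{Pert}(\sigma),&
\bar W^\pm&=\bar W_{tip}\pm\epsilon_w\big(\nu^{1/2}-\delta\nu W_{Pert}(\sigma)\big).
\end{align*}
The conditions are
\begin{enumerate}[label=(T\arabic*)]
\item $V^-<v<V^+$ (for $\sigma>0$) and $\bar W^-<\bar w<\bar W^+$;
\item for $\sigma\ge1$, on unit balls of the coordinate $\sqrt{\sigma(1+\sigma)}$,
\[
\|v-V_{tip}\|_{C^{2,\eta}}\le C_{reg}\delta^{-1}\epsilon_v\nu^{1/2}\chi(\sigma),\qquad
\|\bar w-\bar W_{tip}\|_{C^{2,\eta}}\le C_{reg}\epsilon_w\nu^{1/2}.
\]
\end{enumerate}
(The bar on $w$ is omitted in \cite[Definition 3.1]{C}; we follow the proofs there.)

\begin{theorem}\label{main}
Let $g_{mp}$ be a model pinch. There are a radial identification of $(0,\infty)\times S^q$ with $\R^{1+q}\setminus\{0\}$ and a doubly warped Ricci flow $g(t)$, $0<t\le T$, on $\bar M=\R^{1+q}\times F$, such that $g(t)\to g_{mp}$ in $C^\infty_{loc}(M)$ as $t\to0$. It has the following properties.
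\begin{enumerate}[label=(\alph*)]
\item For $u\le\bu$, where $\bu>0$ is a constant, we have $v=B(u/a)$ with
\[
\Big|\log\frac{a}{A(\hu)}\Big|+\Big|\log\frac{\hw}{W_0(\hu)}\Big|
\le CV_0(\hu)\Big(1+\log\frac{\hu+A(\hu)}{u+A(\hu)}\Big).
\]
\item Given any positive $\epsilon_v,\epsilon_w,\zeta_*,C_{reg}$, and $\delta$ small enough, \textup{(T1)} and \textup{(T2)} hold in the tip region for small $t$.
\item Let $D$ and $\sigma_*$ be large, $u_*$ small, and $C_{reg}\ge1$. In the productish region \textup{(P1)} holds, and \textup{(P2)} holds with the radius $u/2$ replaced by $u\sqrt V/2$. Under \textup{(MP3)}$_j$,
\begin{equation}\label{Nj}
N_j(u/2)\le C,\qquad N_{j-2}(u/2)\le CV.
\end{equation}
In particular \textup{(P2)} holds verbatim under \textup{(MP3)}$_4$.
\end{enumerate}
\end{theorem}

The radius $u\sqrt V/2$ corresponds to arclength comparable to $\sqrt u$, the curvature scale of the sphere. Theorem 1.2 of \cite{C} asserts the existence of the flow, with (P1), (P2), (T1), (T2) for some choice of parameters. Theorem \ref{main} contains all of this except (P2) at radius $u/2$ under (MP3) alone. That clause is false.

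\begin{proposition}\label{false}
There is a model pinch for which no warped product Ricci flow satisfies \textup{(P2)}, whatever the parameters.
\end{proposition}

\subsection{Overview of the proof}
Bryant solitons of all scales are steady states of the equation for $v$. So if we write $v=B(u/a)$, the equation for $\log a$ has no reaction term apart from the coupling to $w$. To leading order it transports $\log a$ along the lines $\hu=\text{const}$, all the way to the tip. The same is true of $\log\hw$. The coupling requires a bound for $w_u$, and the Bochner formula gives a differential inequality of the same type for a weighted logarithm of $|\nabla w|$.

One comparison lemma handles all three functions (Section \ref{sec:control}). Parabolic regularity is used only after this argument has closed. Section \ref{sec:regions} deduces (b) and (c) from (a) by interpolation and by integrating the equations. Section \ref{sec:flows} constructs the flow, and Section \ref{sec:false} proves Proposition \ref{false}.

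\subsection{Related work}
The closest works are \cite{ACK} and Carson's papers \cite{C14,C17,C}. From \cite{ACK} we take the use of the sphere's radius as a coordinate, the approximation by smooth metrics, and the comparison with rescaled Bryant solitons. From \cite{C} we take the characteristic variable $\hu$, the replacement of $F$ by a space form, and the use of pseudolocality away from the pinch. An unweighted Bochner estimate for the second warping function appears in \cite{C17}. Using a family of steady states as a coordinate is a classical device, akin to fields of extremals, and $B(u/A(\hu))$ is a composite expansion in the sense of singular perturbation theory. We have not seen either applied to this problem. Flows from conical rather than cylindrical singularities are constructed in \cite{GS,Hsiao}.

\subsection{Notation and equations}
Unless stated otherwise, $c$, $C$, and the constants in $O(\cdot)$ and $\asymp$ depend only on the model pinch and on the number of derivatives involved. A subscript $t$ means a derivative at fixed $u$. We put
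\[
h=\log w,\qquad k=\log\hw,\qquad\theta=\hw/w,\qquad
\cL_b=\partial_t-uv\,\partial_u^2-(\mu+bv)\partial_u,
\]
where $b$ is a function. Note that $h_u=\theta k_u$.

Let $\Box$ be the heat operator of a doubly warped Ricci flow. The fiber components of the flow equation are $\Box\log u=-\mu/u$ and $\Box\log w=-\mu_F/w$. The first shows that $\Box=\cL_1$ on functions of $(u,t)$. The second then gives
\begin{equation}\label{keq}
k_t-\mu k_u=uv\Big(k_{uu}+\frac1uk_u+(1-\theta)k_u^2\Big).
\end{equation}
The Hessian of a radial function $\phi$ has eigenvalues $\phi_{ss}$, $\phi_su_s/2u$, and $\phi_sh_s/2$, with multiplicities $1,q,p$. So Bochner's formula $\Box|\nabla\phi|^2=2\langle\nabla\Box\phi,\nabla\phi\rangle-2|\nabla^2\phi|^2$ says that $Y=\log|\nabla\phi|$ satisfies
\begin{equation}\label{bochner}
\cL_1Y=uvY_u^2-\frac{qv}{4u}-\frac p4uvh_u^2+\frac{(\Box\phi)_u}{\phi_u}.
\end{equation}
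Taking $\phi=\log u$, so that $Y=\frac12\log(v/u)$, we get
\begin{equation}\label{veq}
v_t=uvv_{uu}-\frac12uv_u^2+\mu v_u+\frac\mu uv\Big(1-\frac v4\Big)-\frac p2uv^2h_u^2 .
\end{equation}
A plane spanned by a direction on $S^q$ and a second direction has curvature $-v_u/4$, $(1-v/4)/u$, or $-vh_u/4$, according as the second is radial, on $S^q$, or on $F$. Hence at a fixed point of the manifold
\begin{equation}\label{ode}
\frac{du}{dt}=u\,\Xi,\qquad\Xi=\frac12v_u-\mu\frac{1-v/4}{u}+\frac p2vh_u .
\end{equation}

\section{Control near the pinch}\label{sec:control}

\subsection{The Bryant soliton as a coordinate}
The function $B$ is smooth on $[0,\infty)$, and (see Appendix \ref{app})
\begin{equation}\label{Bfacts}
B(0)=4,\qquad B'<0,\qquad|(z\partial_z)^j(zB-\mu)|\le C_j/z\quad(z\ge1,\ j\ge0).
\end{equation}
In particular $B\asymp1/(1+z)$ and $-zB'\asymp\chi(z)$.

Suppose that $v(0)=4$, $v_u(0)<0$, and $0<v<4$ for $u>0$. Then
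\[
v=B(z),\qquad z=u/a,\qquad f=\log a
\]
defines a function $f$ which is smooth up to $u=0$. With a dot denoting $u\partial_u$, equation \eqref{veq} reads
\[
uv_t=v\ddot v-\tfrac12\dot v^2+(\mu-v)\dot v+\mu v(1-v/4)-\tfrac p2u^2v^2h_u^2 .
\]
Substitute $v=G(\log u-f)$, where $G(\xi)=B(e^\xi)$, and subtract the soliton equation $GG''-\frac12G'^2+(\mu-G)G'+\mu G(1-G/4)=0$. Dividing by $-uG'$ gives
\begin{equation}\label{feq}
f_t-\mu f_u=uv\Big(f_{uu}+\frac{2n}{u}f_u-nf_u^2+\frac p2\gamma\theta^2k_u^2\Big),
\end{equation}
where
\[
n=\frac{G''}{G'}-\frac{G'}{2G}=1+\frac{zB''}{B'}-\frac{zB'}{2B},\qquad\gamma=\frac G{G'}=\frac{B}{zB'} .
\]
By \eqref{Bfacts}, $n$ and $z\gamma$ are smooth on $[0,\infty)$, and $n(0)=1$. For $z\ge1$, both $n$ and $\gamma$ are bounded together with all their $z\partial_z$ derivatives.

Call a function $\ell_0(x)$ \emph{slow} if $x|\ell_0'|+x^2|\ell_0''|$ is bounded. By (MP3), $\log V_0$ and $\log W_0$ are slow. By \eqref{Bfacts}, $\log(x/A)$ is a function of $\log V_0$ with bounded derivatives of all positive orders. So $\log A$ is slow, $A$ inherits (MP3)$_j$, and
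\begin{equation}\label{Aasym}
A(x)=\mu^{-1}xV_0(x)\big(1+O(V_0(x))\big).
\end{equation}

From now on $A$ without an argument means $A(\hu)$, and likewise for $W_0$. Put $\epsilon=A/\hu$ and $\rho=u/A\le1/\epsilon$. Our barrier is
\begin{equation}\label{Edef}
E=\epsilon\Big(1+\int_\rho^{1/\epsilon}P\Big),\qquad P(r)=\frac{e^{-\Lambda/(1+r)}}{1+r},
\end{equation}
with a constant $\Lambda>0$ fixed in Lemma \ref{compare}. We have
\begin{equation}\label{Ebound}
\epsilon\le E\le\epsilon\Big(1+\log\frac{\hu+A}{u+A}\Big)\le\epsilon\big(1+\log(1+1/\epsilon)\big).
\end{equation}
Since $\epsilon\asymp V_0(\hu)$, the barrier is uniformly small when $\hu$ is small.

\begin{definition}
Let $(f,k)$ be a smooth solution of \eqref{keq}, \eqref{feq} on $\{0\le u\le\bu,\ \hu>0\}$, for $t$ in an interval starting at $\tau\ge0$. It is \emph{trapped} if $(f,k)=(\log A,\log W_0)$ at $t=\tau$ and
\begin{equation}\label{trapped}
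|f-\log A|+|k-\log W_0|\le CE,\qquad|k_u|\le C/\hu,\qquad0<\theta\le C .
\end{equation}
\end{definition}

Let $M_0=1+\sup_xx|W_0'(x)|/W_0(x)$. The main estimate is the following.

\begin{lemma}\label{mainest}
Let $\bu$ be small enough, and let $\DD\subset\R^{1+q}$ be a closed ball about the origin. Let $g(t)$, $0<\tau\le t\le T'$, be a smooth doubly warped Ricci flow on $\DD\times F$. Suppose that at $t=\tau$ the function $u$ is a coordinate and $(f,k)=(\log A,\log W_0)$. Suppose that on $\partial\DD$, for all $t$,
\begin{equation}\label{bdry}
\begin{gathered}
\bu\le u\le\hu\le3\bu,\qquad0<v<4,\\
|f-\log A|+|k-\log W_0|\le\epsilon,\qquad|k_u|\le M_0/\hu .
\end{gathered}
\end{equation}
Then $u$ remains a coordinate and $(f,k)$ is trapped, with $C$ independent of $\tau$ and $T'$.
\end{lemma}

\subsection{The barrier}
In this subsection we assume, in the setting of Lemma \ref{mainest}, that $u$ is a coordinate, $f$ is defined, and $|f-\log A|\le1$. Then $z\asymp\rho$ and $v\asymp1/(1+\rho)$. The coefficient $b$ will be either $2n(z)$ or a function with values in $[1,2]$. Since $n$ is bounded and $n(0)=1$, in both cases
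\begin{equation}\label{bbound}
-C\frac\rho{1+\rho}\le b\le C .
\end{equation}

\begin{lemma}\label{compare}
For a suitable $\Lambda$ and every $C_0$, there is $K>1$ such that the following holds when $\bu$ is small. Let $x|\ell_0'|+x^2|\ell_0''|\le C_0$. Let $\ell(u,t)$ be continuous with values in $[-\infty,\infty)$, and suppose that where it is finite it is smooth and
\begin{equation}\label{ineq}
\cL_b\ell\le C_0v\big(u\ell_u^2+1/\hu\big).
\end{equation}
If $\ell\le\ell_0(\hu)+E$ at $t=\tau$ and on $\partial\DD$, then $\ell<\ell_0(\hu)+KE$ everywhere.
\end{lemma}

\begin{proof}
Regard $E$ as a function $\mathcal E(u,x)$ evaluated at $x=\hu$. Then $\partial_u\mathcal E=-P(\rho)/x$. Since $\log A$ is slow, and $rP$ and $rP'/P$ are bounded,
\[
|x\partial_x\mathcal E|+|x^2\partial_x^2\mathcal E|\le CE,\qquad|x\partial_x\partial_u\mathcal E|\le CP/x .
\]
Also $uP/\hu=\epsilon\rho P\le E$. It follows that
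\[
E_t-\mu E_u=\frac{\mu P}{\hu},\qquad E_u=\frac{-P+O(E)}{\hu},\qquad uE_{uu}=\frac{-\rho P'+O(E)}{\hu},
\]
and $uE_u^2\le CE/\hu$. Therefore
\[
\cL_bE=\frac v{\hu}\Big[P\Big(\frac\mu v+b-\frac\rho{1+\rho}+\frac{\Lambda\rho}{(1+\rho)^2}\Big)+O(E)\Big].
\]
We have $\mu/v\ge2c(1+\rho)$ with $c$ independent of $\Lambda$. By the arithmetic-geometric mean inequality,
\[
c(1+\rho)+\frac{\Lambda\rho}{(1+\rho)^2}\ge2\sqrt{c\Lambda}\,\frac\rho{1+\rho}.
\]
By \eqref{bbound} we can thus fix $\Lambda$ so that the factor multiplying $P$ is at least $c(1+\rho)$. For small $\bu$ we obtain $\cL_bE\ge c_1v/\hu$, with $c_1=\frac12ce^{-\Lambda}$.

Let $\Psi=\ell_0(\hu)+KE$. With $C'$ depending on $C_0$ but not on $K$,
\[
\cL_b\Psi\ge(c_1K-C')\frac v{\hu},\qquad C_0v\Big(u\Psi_u^2+\frac1{\hu}\Big)\le C'(1+K^2E)\frac v{\hu}.
\]
Choose $K>1$ with $c_1K>3C'$, and then $\bu$ so small that $K^2E\le1$.

Suppose that $\ell$ touches $\Psi$ for a first time. This happens after time $\tau$ and away from $\partial\DD$. At the point of contact $u\ell_u^2=u\Psi_u^2$ and $\cL_b\ell\ge\cL_b\Psi$. This is also true if $u=0$, since there $\ell_u\le\Psi_u$, the second-order term vanishes, and $\mu+bv>0$. We have contradicted \eqref{ineq}.
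\end{proof}

\subsection{Trapping the solution}
\begin{proof}[Proof of Lemma \ref{mainest}]
By (MP2) we can fix $\delta_0\in(0,1]$ such that $|k-\log W_0|\le\delta_0$ implies $0<\theta\le C$. Let $M_1>M_0$ be a constant to be chosen. Assume for now that $u$ is a coordinate, $f$ is defined, and
\begin{equation}\label{boot}
|f-\log A|\le1,\qquad|k-\log W_0|\le\delta_0,\qquad|k_u|\le M_1/\hu .
\end{equation}
Then $|h_u|\le CM_1/\hu$. We apply Lemma \ref{compare} to $\pm k$, to $\pm f$, and to the gradient of $w$.

By \eqref{keq}, $\pm k$ satisfy \eqref{ineq} with $b=1$. By \eqref{feq}, $\pm f$ satisfy \eqref{ineq} with $b=2n$, because $u|\gamma|\le C(u+a)\le C\hu$. Here $C_0$ depends on $M_1$. Hence
\begin{equation}\label{two}
|f-\log A|\le KE,\qquad|k-\log W_0|\le KE .
\end{equation}

For the gradient, let $Y=\log|\nabla w|$. Since $\Box w=-\mu_F-|\nabla w|^2/w$, formula \eqref{bochner} gives
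\begin{equation}\label{Yeq}
\cL_1Y=uvY_u^2-\frac{qv}{4u}-2uvY_uh_u+\Big(1-\frac p4\Big)uvh_u^2 .
\end{equation}
We remove the singularity of $Y$ at the tip with a weight. Since $B(z)\ge4/(1+Cz)$, there is $c_0>0$, independent of $M_1$, such that
\[
\vartheta:=\frac{c_0A}{u+c_0A}\le\frac v4 .
\]
Put $J=\frac12\log(1-\vartheta)$ and $\ell=Y-J$. Then $e^{2\ell}=(u+c_0A)vw_u^2$, so $\ell$ is smooth wherever $w_u\ne0$, including at $u=0$. As $\log A$ is slow,
\[
J_t-\mu J_u=-\frac{\mu\vartheta}{2u},\qquad J_u=\frac\vartheta{2u}+O(1/\hu),\qquad uJ_{uu}=\frac{\vartheta^2-2\vartheta}{2u}+O(1/\hu).
\]
Consequently
\[
-\cL_1J+uvJ_u^2-\frac{qv}{4u}=\frac{q-1}u\Big(\vartheta-\frac v4\Big)-\frac v{4u}(1-\vartheta)(1+3\vartheta)+O(v/\hu)\le C\frac v{\hu}.
\]
Now substitute $Y=\ell+J$ in \eqref{Yeq}. The cross term is $2uvJ_u\ell_u=\vartheta v\ell_u+O(uv|\ell_u|/\hu)$. Its error and the terms containing $h_u$ are bounded by a multiple of $v(u\ell_u^2+1/\hu)$, because $u|\ell_u|/\hu\le u\ell_u^2+1/\hu$. So $\ell$ satisfies \eqref{ineq} with $b=1+\vartheta$ for $u>0$, and by continuity at $u=0$.

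We have $(u+c_0A)v\asymp A$ and $\hw\asymp W_0$. Thus there is $C_1\ge1$, independent of $M_1$, such that
\[
C_1^{-1}e^\ell\le\sqrt A\,W_0|k_u|\le C_1e^\ell .
\]
The function $\ell_0(x)=\log\big(C_1M_0\sqrt{A(x)}\,W_0(x)/x\big)$ is slow, and $\ell\le\ell_0(\hu)$ at $t=\tau$ and on $\partial\DD$. Lemma \ref{compare} gives
\begin{equation}\label{three}
|k_u|\le C_1^2M_0e^{KE}/\hu .
\end{equation}

Take $M_1=eC_1^2M_0$, which determines $K$. Then take $\bu$ so small that $KE<\delta_0$. Now \eqref{two} and \eqref{three} improve \eqref{boot} strictly. The two-sided bound for $f$ keeps $v$ and $(4-v)/u$ positive, so $u$ stays a coordinate and $f$ stays defined. Since \eqref{boot} holds strictly at $t=\tau$, it holds up to $T'$ by continuity.
\end{proof}

\subsection{Regularity}
We use two standard estimates for a bounded smooth solution of $\ell_t=\mathsf a\Delta\ell+\mathsf b$, with $\mathsf a>0$, on a Euclidean cylinder with space variable $y$.
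\begin{itemize}
\item[(G)] Suppose that $\mathsf a=\mathsf a(y,t,\ell)$, that $\mathsf a$, $1/\mathsf a$, $\partial_y\mathsf a$, $\partial_\ell\mathsf a$ are bounded, and that $|\mathsf b|\le C(1+|\nabla\ell|^2)$. Then on smaller cylinders $\nabla\ell$ is bounded in $C^{\eta'}$ for some $\eta'\in(0,\eta]$ \cite[Chapter V, \S\S1, 3]{LSU}.
\item[(S)] Let $0<\eta'<1$. Suppose that $\mathsf a$, $1/\mathsf a$, $\mathsf b$, $\nabla\ell$ are bounded in $C^{j,\eta'}$ as functions of $y$, uniformly in $t$. Then on smaller cylinders $\ell$ is bounded in $C^{j+2,\eta'}$ in the same sense. This is the Schauder estimate of \cite{Lor,KP}, localized with a cutoff.
\end{itemize}
Neither requires regularity of the coefficients in $t$. Both hold down to the bottom of the cylinder if the initial values are bounded in $C^2$, respectively $C^{j+2,\eta'}$.

\begin{lemma}\label{reg}
Let $(f,k)$ be trapped. Consider a point $(u_1,t_1)$ with $\hu_1\le\bu/2$, and put $A_1=A(\hu_1)$.
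\begin{enumerate}[label=(\roman*)]
\item If $t_1-\tau\ge\lambda A_1$ with $0<\lambda\le1$, then $A_1^j(|\partial_u^jf|+|\partial_u^jk|)\le C(j,\lambda)$ at this point, for all $j\ge1$.
\item If $\tau=0$, $u_1\ge A_1$, and \textup{(MP3)}$_j$ holds, then at this point
\[
|f-\log A_1|_{j,\eta;u_1/8}+|k-\log W_0(\hu_1)|_{j,\eta;u_1/8}\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the cylinders below $\hu\asymp\hu_1$, so $f-\log A_1$ and $k-\log W_0(\hu_1)$ are bounded. Also $\theta=(1-\mu_Fte^{-k})^{-1}$ satisfies $\partial_k\theta=\theta(1-\theta)$, so all its $k$ derivatives are bounded.

Suppose first that $u_1\ge A_1$. Take $r=A_1/4$ for (i), and $r=u_1/4$, $\lambda=1$ for (ii). Use the coordinates $y=(\hu-\hu_1)/r$ and $t'=A_1(t-t_1)/r^2$ on the cylinder $\{|y|<1,\ -\lambda\le t'\le0,\ t\ge\tau\}$. There $u\ge3r$ and $z\ge c$, and
\begin{align*}
f_{t'}&=\frac{uv}{A_1}\Big(f_{yy}+\frac{2nr}uf_y-nf_y^2+\frac p2\gamma\theta^2k_y^2\Big),\\
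k_{t'}&=\frac{uv}{A_1}\Big(k_{yy}+\frac ruk_y+(1-\theta)k_y^2\Big).
\end{align*}
Here $uv=e^fzB(z)\asymp A_1$, and all coefficients have bounded derivatives in $(y,f,k)$. By \eqref{trapped}, $k_y$ is bounded. So (G) applies to $f$, and then to $k$. Repeated use of (S) gives the claims. If the cylinder in (ii) reaches $t=0$, we use the $C^{j,\eta}$ bounds for the initial values.

Suppose now that $u_1\le A_1$. Work on $\{u\le4A_1,\ t_1-\lambda A_1\le t\le t_1\}$, and divide $u$, $t$, and $a$ by $A_1$. The Laplacian on radial functions of $y\in\R^d$, with $u=|y|^2$, is $\Delta_d=4u\partial_u^2+2d\partial_u$. So
\begin{align*}
f_t&=\frac v4\Delta_{q+3}f+\Big(\mu+2nv-\frac{q+3}2v\Big)f_u-nuvf_u^2+\frac p2\gamma uv\theta^2k_u^2,\\
k_t&=\frac v4\Delta_{q+1}k+\Big(\mu+v-\frac{q+1}2v\Big)k_u+(1-\theta)uvk_u^2 .
\end{align*}
Both expressions in large parentheses vanish at $z=0$, so each is $u$ times a smooth function of $(u,f)$. Moreover $uf_u=\frac12y\cdot\nabla f$ and $uf_u^2=\frac14|\nabla f|^2$, similarly for $k$, and $\gamma u$ is a smooth function of $(u,f)$. The only unusual term is $k_u^2$ in the first equation, and it is bounded. So (G) applies to $f$, and then to $k$.

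If $f$ and $k$ are bounded in $C^{j+1,\eta'}$, then (S) bounds $k$ in $C^{j+2,\eta'}$. This bounds $k_u$ in $C^{j,\eta'}$, since $2k_u$ is a tangential eigenvalue of the Hessian of $k$. Then (S) bounds $f$ in $C^{j+2,\eta'}$. (For radial functions, the H\"older norms in different dimensions are equivalent.) By induction all $y$ derivatives are bounded, and hence so are all $u$ derivatives.
\end{proof}

\section{Control in the productish and tip regions}\label{sec:regions}

In this section $(f,k)$ is trapped with $\tau=0$. Part (a) of Theorem \ref{main} is then \eqref{trapped} and \eqref{Ebound}. We deduce (c) and (b).

\subsection{The productish region}
By \eqref{Aasym}, $V\asymp1/\rho$. If $u\le t$ then $\rho\asymp\sigma$, and if $u\ge t$ then $\rho\asymp1/\epsilon$. So $\rho$ is as large as we like in the productish region, once $\sigma_*$ is large and $u_*$ is small.

\begin{lemma}\label{prish}
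Assume \textup{(MP3)}$_j$. Where $\rho$ is large and $\hu\le\bu/4$, the estimates \eqref{Nj} hold, and \textup{(P1)} holds for large $D$.
\end{lemma}

\begin{proof}
Fix such a point $(u_1,t_1)$. Regard $f$ and $k$ as functions of $(x,t)$, where $x=\hu$, for $|x-\hu_1|\le u_1/2$ and $0\le t\le t_1$. On this set $u\asymp\hu_1-\mu t\ge u_1$ and $u\ge A$. We take H\"older norms in $x$ on this interval, at scale $u_1$.

By Lemma \ref{reg}(ii), $f-\log A$ and $k-\log W_0$ are bounded in $C^{j,\eta}$. Their time derivatives at fixed $x$ are the right sides of \eqref{feq} and \eqref{keq}. By the same lemma, these have $C^{j-2,\eta}$ norm at most $CA_1(\hu_1-\mu t)^{-2}$. Both differences vanish at $t=0$. Integrating, their $C^{j-2,\eta}$ norms at time $t_1$ are at most $CA_1/u_1\le CV$.

With $z_0=\hu/A$, the definition of $A$ gives
\[
\log\frac vV=(f-\log A)+\log\frac{zB(z)}\mu-\log\frac{z_0B(z_0)}\mu .
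\]
By \eqref{Bfacts}, the last two terms are $O(1/\rho)=O(V)$ in $C^{j,\eta}$. Finally, $w-W=W_0(e^{k-\log W_0}-1)$, and $W_0\le CW$ by (MP2). Exponentiating proves the lemma.
\end{proof}

For $j=2$, the functions $v-V$ and $w-W$, divided by the values of $V$ and $W$ at the center, have $C^0$ norm $O(V)$ and $C^{2,\eta}$ norm $O(1)$ at radius $u/2$. Shrinking the radius by the factor $\sqrt V$ multiplies second derivatives by $V$. Interpolating for the first derivative, we get $N_2(u\sqrt V/2)\le CV$. This completes (c).

\subsection{The tip region}
Here constants may depend on $\zeta_*$. We write $\|\cdot\|$ for the $C^3$ norm in $\sigma$ on any unit interval contained in $[0,2\zeta_*\nu^{-1/2}]$.

\begin{lemma}\label{tip}
Let $\varphi=f-\log\alpha$ and $\beta_f=\alpha(\log A)'(\mu t)=O(\nu)$. For small $t$,
\[
\|\varphi-\beta_f\sigma\|+\|\bar w-\bar W_{tip}\|\le C\nu^{3/4},\qquad\|(v-B(\sigma))/\chi\|\le C\nu^{1/2}.
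\]
\end{lemma}

\begin{proof}
In this region $u/t\le C\nu^{1/2}$, so $\epsilon\asymp\nu$ and $A\asymp\alpha$. Taylor's theorem and \eqref{Aasym} give
\[
\log A=\log\alpha+\beta_f\sigma+O(\nu),\qquad W_0/\omega=1+\beta_w\sigma/\mu+O(\nu).
\]
By \eqref{trapped} and \eqref{Ebound}, both $\varphi-\beta_f\sigma$ and $\bar w-1-\beta_w\sigma/\mu$ are $O(\nu|\log\nu|)$. By Lemma \ref{reg}(i), all their $\sigma$ derivatives are bounded. Interpolating between $C^0$ and $C^{15}$ bounds their $C^3$ norms by $C(\nu|\log\nu|)^{4/5}\le C\nu^{3/4}$. By \eqref{pert}, $\|\beta_w(W_{Pert}-\sigma/\mu)\|\le C\nu|\log\nu|$. This proves the first estimate.

In particular $\|\varphi\|\le C\nu^{1/2}$. The second estimate follows from \eqref{Bfacts} and
\[
v-B(\sigma)=-\varphi\int_0^1(zB')(\sigma e^{-r\varphi})\,dr.\qedhere
\]
\end{proof}

By \eqref{pert}, $\|\nu V_{Pert}/\chi\|\le C\nu^{1/2}$. So $\|(v-V_{tip})/\chi\|\le C\nu^{1/2}$, with $C$ independent of $\delta$. Together with the lemma, this gives (T2) for small $\delta$ and small $t$, and a $C^3$ version of it down to $\sigma=0$.

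For small $t$ we have $\kappa_\pm\in[\frac12,2]$, and therefore
\begin{align*}
\pm(V^\pm-B(\sigma))&\ge\big(c\delta^{-1}\epsilon_v-C(1+\epsilon_v)\big)\nu^{1/2}\chi,\\
\pm(\bar W^\pm-\bar W_{tip})&\ge\epsilon_w(1-C\delta)\nu^{1/2}.
\end{align*}
For small $\delta$, and then small $t$, Lemma \ref{tip} now gives (T1). This completes (b).

\section{Full flows of mollified metrics}\label{sec:flows}

It remains to construct a flow on $\bar M$ that is trapped with $\tau=0$. The equations for a doubly warped Ricci flow involve $F$ only through $p$ and $\mu_F$. So we may take $F$ to be a simply connected space form. This preserves (MP4), because (MP3) and the bound on the Ricci curvature show that $\mu_F/W_0$ is bounded on $\{u>u_1\}$.

We use three standard results.
\begin{itemize}
\item A complete metric of bounded curvature has a unique complete Ricci flow of bounded curvature, which extends as long as the curvature stays bounded \cite{Shi,CZ}.
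\item (Pseudolocality, \cite[\S10]{Per}, \cite[Theorem 1.2]{Lu}.) Suppose that for such a flow in dimension $d$, the initial ball $B(y,r)$ has $|\Rm|\le r^{-2}$ and volume at least $v_0r^d$. Then $|\Rm|\le(\varepsilon r)^{-2}$ at $y$ for elapsed time up to $(\varepsilon r)^2$, where $\varepsilon=\varepsilon(d,v_0)>0$.
\item (Shi's local estimates, \cite[Chapter 14]{Chow2}.) A bound $|\Rm|\le r^{-2}$ on a parabolic ball of radius $r$ gives $|\nabla^j\Rm|\le C_jr^{-2-j}$ on a smaller one. The derivatives are bounded down to the initial time if they are bounded initially.
\end{itemize}

\subsection{Mollifying metrics}
Fix $\bu$ as in Lemma \ref{mainest}, and small enough that $A$ is defined on $(0,5\bu]$. For small $\tau>0$, define a metric of the form \eqref{form} on $\R^{1+q}\times F$, with $u=|y|^2$, by
\[
v=B\big(u/A(u+\mu\tau)\big),\qquad w=W_0(u+\mu\tau)-\mu_F\tau\qquad(u\le3\bu).
\]
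Set $(v,w)=(V_0,W_0)$ for $u\ge4\bu$, and interpolate with a fixed cutoff. The profiles are smooth in $u$ with $v(0)=4$, so the metric is smooth. It is complete and has bounded curvature by (MP4). As $\tau\to0$ it converges to $g_{mp}$ in $C^\infty_{loc}(M)$.

Let $g_\tau(t)$ be its maximal Ricci flow, starting at time $\tau$. By uniqueness it keeps its isometries, so it stays doubly warped. We write $u_0=|y|^2$ for the initial value of $u$.

\subsection{Controlling curvature and convergence}
\begin{lemma}\label{limit}
For some $T>0$, a sequence of the flows $g_\tau(\tau+\cdot)$ converges in $C^\infty_{loc}(M\times[0,T])$ to a doubly warped Ricci flow with $g(0)=g_{mp}$. After decreasing $\bu$, the limit is described near the pinch by a pair $(f,k)$ that is trapped with $\tau=0$.
\end{lemma}

\begin{proof}
Fix $u_1>0$. On $\{u_0\ge u_1/2\}$, the initial metrics have bounds for $|\Rm|$, $|\nabla\log u|$, and $|\nabla\log w|$ that are uniform for small $\tau$. Their fibers there are simply connected space forms of bounded curvature. So balls of a fixed small radius centered in $\{u_0\ge u_1\}$ have volume bounded below. Pseudolocality then bounds the curvature on $\{u_0\ge u_1\}$, up to a time $T(u_1)>0$ independent of $\tau$. Shi's estimates bound its derivatives on compact subsets of $\{u_0>u_1\}$.

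In particular, $g_\tau(t)$ is as close as we like to $g_{mp}$ in $C^2$ on $\{\bu/4\le u_0\le3\bu\}$ when $\tau$ and $t$ are small. Choose $T\le T(\bu/8)$ so that, for $t\le T$, condition \eqref{bdry} holds on the boundary of $\DD=\{u_0\le2\bu\}$, and $\hu<\bu/2$ on $\{u_0=\bu/4\}$. By Lemma \ref{mainest}, $g_\tau$ is trapped as long as it exists and $t\le T$.

On $\{u_0\le\bu/4\}$, Lemma \ref{reg}(i) now bounds $f$, $k$, and their derivatives in terms of a positive lower bound for $t-\tau$. This bounds the curvature there. The curvature is already bounded on the rest of the manifold, so $g_\tau$ exists beyond time $T$.

On a compact subset of $M$ the curvature is now bounded uniformly in $\tau$ and $t\le T$: by pseudolocality for a short time, and by the previous paragraph afterwards. Shi's estimates and the Arzel\`a--Ascoli theorem give a convergent sequence, after decreasing $T$ slightly. By Lemma \ref{reg}(i), we may also assume that the pairs $(f,k)$ converge smoothly on $[0,\bu/4]\times(0,T]$, with $\mu T\le\bu/4$. The limit satisfies \eqref{trapped}. It is smooth down to $t=0$ where $u>0$, with initial value $(\log A,\log W_0)$, because the flows converge smoothly there.
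\end{proof}

\subsection{Closing the tip}
We must still check that, for $t>0$, adding $\{0\}\times F$ to $M$ gives the whole cap.

\begin{proof}[Proof of Theorem \ref{main}]
Section \ref{sec:regions} applies to the flow of Lemma \ref{limit}. We claim that the function $\Xi$ in \eqref{ode} is negative when $u$ and $t$ are small. By \eqref{Bfacts} and \eqref{trapped},
\[
\frac{1-v/4}u\ge\frac c{u+A},\qquad v|h_u|\le\frac{C\epsilon}{u+A}.
\]
Where $\rho\ge R$ with $R$ large, Lemma \ref{prish} gives $|v_u|\le Cv/u\le C/(R(u+A))$. Fix $R$ so that this term is negligible. Where $\rho\le R$, the variable $\sigma$ is bounded, so $uf_u\to0$ as $t\to0$ by Lemma \ref{tip}. There $v_u=B'(z)e^{-f}(1-uf_u)<0$. This proves the claim.

Decrease $\bu$ and $T$ accordingly. Then $u\le u_0$ on $\{u_0\le\bu\}$. As $v>0$, for each $t$ the map $u_0\mapsto u$ is a diffeomorphism of $(0,\bu]$ onto an interval with left endpoint $0$. Choose the identification of $M$ with $(\R^{1+q}\setminus\{0\})\times F$ so that $|y|^2$ equals the value of $u$ at time $T$ near the pinched end.

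The function $\Xi$ is smooth up to $u=0$ for $t>0$. So \eqref{ode} shows that $u=|y|^2\Phi(|y|^2,t)$, with $\Phi$ smooth and positive. Since $v$ and $w$ are positive and smooth in $(u,t)$, with $v=4$ at $u=0$, the metrics \eqref{form} extend smoothly to $\bar M\times(0,T]$. The extension is a Ricci flow by continuity.
\end{proof}

\section{Sharpness of the H\"older estimate}\label{sec:false}

The function $V$ transports small oscillations of $V_0$, whereas the flow smooths them out. This is why (P2) can fail.

\begin{proof}[Proof of Proposition \ref{false}]
Take $p=0$. Let $\psi\ge0$ be a smooth function supported in $(-1,1)$, with $\psi''(0)\ne0$. Put $x_i=4^{-i}$, $\lambda_i=e^{-1/x_i}$, and
\[
V_0(x)=\frac x{1+x}\Big(1+\sum_{i\ge1}\lambda_i^{2+\eta}\psi\Big(\frac{x-x_i}{\lambda_ix_i}\Big)\Big).
\]
This is a model pinch. Suppose that a warped product flow satisfies (P2).

Let $u_i=x_i/2$ and $t_i=x_i/2\mu$. For large $i$ the box $[u_i/4,4u_i]\times[t_i/2,t_i]$ lies in the productish region. There (P2) gives $v\asymp x_i$ and $|v_u|\le C$. Hence $|\Rm|\le C/x_i$, $|\nabla u|\le Cx_i$, and $|du/dt|\le C$. So the box contains a parabolic ball of radius $c\sqrt{x_i}$ about each point with $|u-u_i|\le u_i/2$ and $t=t_i$. At such points Shi's estimates give $|\nabla^j\Rm|\le Cx_i^{-1-j/2}$. Since $-v_u/4$ is the radial sectional curvature and $\partial_s=\sqrt{uv}\,\partial_u$, it follows that $|v_{uuu}|\le Cx_i^{-4}$.

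At time $t_i$, compare the points $u_i$ and $u_i+\lambda_ix_i$. Between them $v_{uu}$ changes by at most $C\lambda_ix_i^{-3}$, while $V_{uu}$ changes by at least $c\lambda_i^\eta/x_i$. As $\lambda_i^{1-\eta}x_i^{-2}\to0$, the H\"older quotient of $(v-V)_{uu}$ gives $N_2(u/2)\ge c$ at $(u_i,t_i)$. But $V\asymp x_i\to0$ there, which contradicts (P2).
\end{proof}

\appendix
\section{Calculations on the Bryant soliton}\label{app}

The Bryant soliton is a smooth rotationally symmetric steady soliton on $\R^{1+q}$ with positive sectional curvature. Its profile is a steady solution of \eqref{veq} with $p=0$. It satisfies $B(0)=4$, and $zB(z)$ tends to a positive constant, which we scale to be $\mu$. The radial curvature $-B'/4$ is $O(z^{-2})$. For these facts see \cite[Chapter 1, \S4]{Chow1} and \cite[Appendix C]{ACK}.

The remaining asymptotics follow from one observation. If $mY'+bY=O(z^{-i})$, where $m,b\to\mu$ as $z\to\infty$, then $Y=O(z^{-i})$, by comparison with $\pm Cz^{-i}$.

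The function $m=zB$ satisfies $m\to\mu$, $m'\to0$, and, by \eqref{veq},
\[
mm''+\Big(\mu-\frac{m'}2-\frac mz\Big)m'=\frac{q-4}2\,\frac{m^2}{z^2}.
\]
So $m'=O(z^{-2})$. Differentiating $j$ times gives, inductively, an equation of the same kind for $m^{(j+1)}$ with right side $O(z^{-j-2})$. This proves \eqref{Bfacts}.

The function $W_{Pert}$ of \cite{C} is the smooth solution of
\[
mW_{Pert}''+(\mu+B)W_{Pert}'=1,\qquad W_{Pert}(0)=0.
\]
The function $V_{Pert}$ is a smooth function on $[0,\infty)$ that the linearization of the right side of \eqref{veq} at $B$, with $p=0$, sends to $-zB'$. This forces $V_{Pert}(0)=0$, so $V_{Pert}=-zB'Q$ with $Q$ smooth. By \eqref{feq}, its equation is equivalent to
\[
mQ''+(\mu+2nB)Q'=1.
\]
Both equations are solved by an integrating factor, and the constant of integration in $Q$ plays no role. The observation shows that $W_{Pert}'-1/\mu$ and $Q'-1/\mu$ are $O(1/z)$. The equations then bound all higher derivatives. Hence, on unit intervals $[z,z+1]$,
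\begin{equation}\label{pert}
\|W_{Pert}-z/\mu\|_{C^3}\le C\log(2+z),\qquad\|V_{Pert}/\chi\|_{C^3}\le C(1+z).
\end{equation}

\end{document}
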